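\documentclass[a4paper,UKenglish,cleveref,autoref,thm-restate]{lipics-v2021}
\usepackage[linesnumbered,ruled,vlined]{algorithm2e}
\newcommand{\A}{\mathcal A}
\newcommand{\Part}{\mathcal P}
\newcommand{\suf}{\mathrm{suf}}
\newcommand{\pred}{\mathrm{pred}}
\newcommand{\low}{\mathsf{low}}
\newcommand{\high}{\mathsf{high}}
\newcommand{\Split}{\textnormal{\textsc{Split}}}

\title{A Simpler Prefix-Sorting Algorithm for Deterministic Finite Automata}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc{Theory of computation~Pattern matching}
\keywords{Co-lexicographic order, deterministic automata, partition refinement}
\hideLIPIcs
\nolinenumbers

\begin{document}
\maketitle

\begin{abstract}
A regular language can be indexed by sorting the states of its automaton according to the co-lexicographic order of the strings that reach them. On a deterministic finite automaton (DFA) with $n$ states and $m$ transitions this gives a partial order, and the index needs a smallest partition of that order into chains. In [Kim, Olivares, Prezza, CPM'23] such a partition was computed in $O(mn)$ and $O(n^2\log n)$ time, and in $O(m\log n)$ time on acyclic DFAs. Later work reached $O(n^2)$ time by recursion, and $O(m\log n)$ time on all DFAs by combining partition refinement with suffix doubling.

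We derive all these bounds from one short algorithm with a self-contained proof. The algorithm keeps a single ordered partition, records each cut it makes in a queue, and replays the cuts in the order in which they were made. It runs in $O(m\log(2n^2/m))$ time and $O(m)$ space. It uses neither recursion nor suffix doubling, and its analysis needs no periodicity argument.
\end{abstract}

\section{Introduction}

We consider the problem of preprocessing a regular language, given by an automaton, so that one can quickly decide whether a query string occurs inside one of its words. For a single text, the classical solutions sort the suffixes of the text \cite{MM,FM}, or symmetrically its prefixes in co-lexicographic (co-lex) order. Wheeler graphs \cite{GMS} carry this idea over to automata whose states can be totally ordered by the strings reaching them. Cotumaccio and Prezza \cite{CP} (see also \cite{CDPP}) extended it to all automata by allowing partial orders. Their index is built from a partition of the states into chains, and with $p$ chains it spends $\tilde O(p^2)$ time per query character. On a DFA $\A$ there is a canonical best order $<_\A$, so the task is to find a smallest chain partition of $<_\A$. For $n$ states and $m$ transitions, this was done in $O(m^2+n^{5/2})$ time in \cite{CP}.

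Kim, Olivares and Prezza \cite{KOP} reduced the task to sorting $2n$ possibly infinite strings: the infimum and the supremum of the strings reaching each state. They gave three sorting algorithms, running in $O(mn)$ time, in $O(n^2\log n)$ time, and, on acyclic DFAs, in $O(m\log n)$ time. The first two rely on showing that these strings are finite or eventually periodic, which bounds the number of characters to be compared. The third relies on a dynamic data structure for Wheeler automata.

Two improvements followed, and they are the best bounds we know of. Cotumaccio \cite{Cot} obtained $O(n^2)$ time with a recursive algorithm based on induced sorting. Becker et al.\ \cite{Bec} obtained $O(m\log n)$ time on all DFAs. They adapt the algorithm of Paige and Tarjan \cite{PT}, with its two nested partitions and three-way splits, to ordered partitions. They use it to prune the DFA once for the infima and once for the suprema, and then sort the union of the two pruned automata by the suffix doubling of \cite{KOP}.

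\subsection{Our results}

We compute a smallest chain partition of $<_\A$ in $O(m\log(2n^2/m))$ time (Theorem~\ref{thm:main}). This is both $O(m\log n)$ and $O(n^2)$, so it gives the three bounds of \cite{KOP} and those of \cite{Bec,Cot}. Our main contribution is the simplicity of the proof, which invokes no result of these papers.

Each infimum or supremum string is obtained by appending a letter to the string of a best predecessor. We do not know the best predecessors, but we can locate them relative to a cut in the sorted order: a minimum lies below the cut when \emph{some} candidate does, and a maximum lies below it when \emph{all} candidates do. This is enough to run Hopcroft's refinement \cite{Hop} on the unknown best-predecessor function, provided that cuts are propagated in the order in which they were made. One induction (Lemma~\ref{lem:inv}) proves this correct.

The closest work is \cite{Bec}. From it we take the ideas of refining an ordered partition by a small splitter lying at one end of a larger block, and of deleting transitions that lose a comparison. The differences are as follows. A plain queue replaces the second partition and the search for a splitter, and all splits are two-way. Infima and suprema are sorted together in a single run, which removes the doubling phase and the periodicity lemmas behind it. Finally, the invariant refers directly to the strings being sorted, so nothing about Wheeler orders or pruned automata has to be proved. The sharper time bound takes a few more lines of counting. We have not seen it stated before, but we do not claim that it is out of reach of earlier methods.

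Processing splits level by level is an old idea in unordered refinement \cite{CC,SMJ}, and a queue of boundaries is used in \cite{Ala} to compute longest common prefixes in a graph that is already sorted. The reduction in Section~\ref{sec:char} is that of \cite{KOP}; we include a short proof of it.

\section{Preliminaries}

Logarithms are in base $2$. We work in the word RAM model and assume that letters can be compared in constant time.

Let $\A=(Q,\Sigma,\delta,s,F)$ be a DFA over a totally ordered alphabet, with a partial transition function, $n\ge2$ states and $m$ transitions. For $q\in Q$, let $I_q$ be the set of strings leading from $s$ to $q$, and let $\delta^{-1}(q)$ be the set of states with a transition into $q$. We make the same assumptions as \cite{KOP}: all states are reachable from $s$, no transition enters $s$, and $\A$ is \emph{input-consistent}, meaning that all transitions entering a state $q$ carry the same label $\lambda(q)$. Hence $n-1\le m<n^2$. The sets $I_q$ are nonempty and, by determinism, pairwise disjoint.

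As in \cite{Con,Cot}, we avoid treating finite and infinite strings separately. Let $\#$ be a new letter, smaller than all others. We identify a finite string $\alpha$ with the left-infinite string $\cdots\#\#\alpha$, and we add a loop at $s$ labeled $\lambda(s)=\#$, which is not counted in $m$. Then, for every state $q$ including $s$,
\begin{equation}\label{eq:I}
I_q=\bigcup_{q'\in\delta^{-1}(q)} I_{q'}\,\lambda(q).
\end{equation}
The \emph{co-lex order} compares two left-infinite strings, or two strings of equal length, at the rightmost position where they differ. On padded finite strings it is the usual co-lex order. Writing $\suf_k(\alpha)$ for the last $k$ letters of $\alpha$, we have
\begin{equation}\label{eq:suf}
\alpha\le\beta\iff \suf_k(\alpha)\le\suf_k(\beta)\text{ for all }k.
\end{equation}

\begin{definition}
For $q,q'\in Q$, we write $q<_\A q'$ if $\alpha<\beta$ for all $\alpha\in I_q$ and $\beta\in I_{q'}$.
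\end{definition}

This is a strict partial order, called the \emph{maximum co-lex order} of $\A$. A \emph{chain} is a set of pairwise comparable states, and a \emph{chain partition} is a partition of $Q$ into chains.

\section{The maximum co-lex order as a set of intervals}\label{sec:char}

\subsection{Infimum and supremum strings}

Let $\inf I_q$ be the left-infinite string whose last $k$ letters, for every $k$, form the smallest string in $\{\suf_k(\alpha):\alpha\in I_q\}$. These requirements are compatible, because the smallest suffix of length $k+1$ ends with the smallest suffix of length $k$. By \eqref{eq:suf}, a string is a lower bound of $I_q$ exactly when it is at most $\inf I_q$. So $\inf I_q$ is the greatest lower bound of $I_q$, which is the infimum string of \cite{KOP}. The least upper bound $\sup I_q$ is obtained in the same way from the largest suffixes.

\begin{lemma}\label{lem:infsup}
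\begin{enumerate}
\item For every state $q$,
\[
\inf I_q=\Big(\min_{q'\in\delta^{-1}(q)}\inf I_{q'}\Big)\lambda(q),\qquad
\sup I_q=\Big(\max_{q'\in\delta^{-1}(q)}\sup I_{q'}\Big)\lambda(q).
\]
\item For distinct states $q,q'$, we have $q<_\A q'$ if and only if $\sup I_q\le\inf I_{q'}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By \eqref{eq:I}, the two sides of each identity have the same suffix of length $k+1$, for every $k$. (2) The inequality $\sup I_q\le\inf I_{q'}$ says that $\alpha\le\beta$ for all $\alpha\in I_q$ and $\beta\in I_{q'}$. The two sets are disjoint, so $\alpha=\beta$ cannot occur.
\end{proof}

\subsection{Chain partitioning in linear time}

Let $\ell(q)\le h(q)$ be the ranks of $\inf I_q$ and $\sup I_q$ in the set of all infimum and supremum strings, equal strings having equal rank. These are integers between $1$ and $2n$. For $q\neq q'$, Lemma~\ref{lem:infsup} says that $q<_\A q'$ if and only if $h(q)\le\ell(q')$. We can therefore apply the greedy algorithm for interval partitioning \cite[Sec.~4.1]{KT}.

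\begin{lemma}\label{lem:chains}
Given $\ell$ and $h$, a smallest chain partition of $<_\A$ can be computed in $O(n)$ time.
\end{lemma}

\begin{proof}
Radix-sort the states by $\ell$, breaking ties by $h$, and process them in this order. When processing $q$, call a chain \emph{free} if its last state $q'$ has $h(q')\le\ell(q)$. Append $q$ to a free chain if there is one, and otherwise start a new chain. The chain receiving $q$ is then placed in bucket number $h(q)$. Since $\ell(q)$ never decreases, one sweep over the buckets moves chains onto a stack as they become free, and the total time is $O(n)$.

Suppose that $p$ chains are created, the last one by $q$. Let $U$ consist of $q$ and the states that end the other $p-1$ chains at that moment. Every $q'\in U\setminus\{q\}$ satisfies $\ell(q')\le\ell(q)<h(q')$, so it is not below any other state of $U$. Nor can $q<_\A q'$ hold: this would give $h(q)\le\ell(q')\le\ell(q)\le h(q)$, hence $\ell(q)=\ell(q')$ and $h(q)<h(q')$, and $q$ would have been processed before $q'$. Thus $U$ consists of $p$ pairwise incomparable states, and $p$ chains are necessary.
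\end{proof}

\section{Sorting the infimum and supremum strings}\label{sec:sort}

It remains to compute the ranks. Let $V$ contain two \emph{nodes} for each state $q$: a node $q^-$ of type $\low$ with string $x(q^-)=\inf I_q$, and a node $q^+$ of type $\high$ with string $x(q^+)=\sup I_q$. Both have label $\lambda(q)$. For either of these nodes $v$, let $\pred(v)$ be the set of nodes of the same type as $v$ whose states lie in $\delta^{-1}(q)$.

Fix a \emph{best predecessor} $\pi(v)\in\pred(v)$, minimizing $x$ if $v$ is $\low$ and maximizing $x$ if $v$ is $\high$. By Lemma~\ref{lem:infsup},
\begin{equation}\label{eq:pi}
x(v)=x(\pi(v))\,\lambda(v).
\end{equation}
The function $\pi$ is used only in the analysis.

\subsection{Replaying the cuts}

The algorithm keeps a partition $\Part$ of $V$ into a sequence of \emph{blocks}, and a first-in first-out queue. To \emph{cut} a block is to replace it with two adjacent nonempty parts. The earlier part is on side $\low$ and the later one is on side $\high$. All cuts are made by one operation.

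\begin{quote}
$\Split(M,d)$: take in turn each block $D$ that meets both $M$ and its complement. Cut $D$ into $D\cap M$ and $D\setminus M$, with $D\cap M$ on side $d$. Record the cut by appending to the queue the smaller part (either one in case of a tie), together with the side on which that part lies.
\end{quote}

A recorded set never changes, even if its block is cut again later. Algorithm~\ref{alg} also keeps, for each node $v$, a set $C(v)$ of remaining candidates for $\pi(v)$.

\begin{algorithm}[ht]
\caption{Sorting the nodes by their strings}\label{alg}
$\Part\gets\langle V\rangle$, and $C(v)\gets\pred(v)$ for all $v\in V$\;
\lForEach{label $a$, in increasing order}{$\Split(\{v:\lambda(v)=a\},\low)$}\label{l:init}
\While{the queue is not empty}{
  remove the first entry $(B,d)$ from the queue, and set $M\gets\emptyset$\;
  \ForEach{node $v$ with $C(v)\cap B\ne\emptyset$}{
    \lIf{$v$ has type $d$ or $C(v)\subseteq B$}{$C(v)\gets C(v)\cap B$, and add $v$ to $M$}
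    \lElse{$C(v)\gets C(v)\setminus B$}
  }
  $\Split(M,d)$\;
}
\Return{$\Part$}\;
\end{algorithm}

\begin{example}
Let both $s$ and $q$ go to $q$ on letter $a$ and to $r$ on letter $b$, where $a<b$. Line~\ref{l:init} gives the blocks $\{s^-,s^+\},\{q^-,q^+\},\{r^-,r^+\}$, and the first entry is $(\{s^-,s^+\},\low)$. When it is replayed, $q^-$ and $r^-$ keep only the candidate $s^-$, while $q^+$ and $r^+$ discard $s^+$. Thus $M=\{s^-,s^+,q^-,r^-\}$, and the blocks become $\{s^-,s^+\},\{q^-\},\{q^+\},\{r^-\},\{r^+\}$. No further cut occurs. Omitting the padding, the five strings are $\epsilon<a<\cdots aaa<b<\cdots aab$.
\end{example}

\subsection{Correctness}

There are at most $2n-1$ cuts, so the algorithm terminates. Let $\Part_t$ be the partition after the first $t$ cuts, and let $[v]_t$ be its block containing $v$. Because the queue is first-in first-out, iteration $t$ of the \textbf{while} loop replays the cut that turned $\Part_{t-1}$ into $\Part_t$. The current partition may by then be much finer than $\Part_t$. Call a partition \emph{sorted} if $x(u)<x(v)$ whenever the block of $u$ precedes the block of $v$.

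\begin{lemma}\label{lem:inv}
Every iteration computes $M=\{v:\pi(v)\in B\}$. After $t\ge0$ iterations:
\begin{enumerate}
\item[(a)] all partitions formed so far are sorted;
\item[(b)] $C(v)=\pred(v)\cap[\pi(v)]_t$ for every node $v$;
\item[(c)] if $u$ and $v$ share a block of the current partition, then $\lambda(u)=\lambda(v)$ and $[\pi(u)]_t=[\pi(v)]_t$.
\end{enumerate}
\end{lemma}

\begin{proof}
Line~\ref{l:init} separates the nodes by the last letter of their strings, cutting off the smallest remaining letter each time. As $\Part_0=\langle V\rangle$, the three properties hold for $t=0$.

Assume that they hold after $t-1$ iterations. Iteration $t$ removes an entry $(B,d)$, which records that a block $S$ of $\Part_{t-1}$ was cut into $B$ and $S\setminus B$. Suppose that $d=\low$; the other case is symmetric. The partition $\Part_t$ has already been formed, so (a) gives
\begin{equation}\label{eq:cut}
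x(w)<x(w')\qquad\text{for all } w\in B \text{ and } w'\in S\setminus B.
\end{equation}

Consider a node $v$. By (b), $\pi(v)\in C(v)$. If $C(v)$ misses $B$, then $\pi(v)\notin B$, and $C(v)$ needs no update. If $C(v)$ meets $B$, then $C(v)\subseteq S$ by (b), and \eqref{eq:cut} locates $\pi(v)$:
\begin{itemize}
\item if $v$ is $\low$, then $\pi(v)$ minimizes $x$ over $C(v)$, so $\pi(v)\in B$;
\item if $v$ is $\high$, then $\pi(v)$ maximizes $x$ over $C(v)$, so $\pi(v)\in B$ exactly when $C(v)\subseteq B$.
\end{itemize}
This is the test made by the algorithm. Hence $M=\{v:\pi(v)\in B\}$, and $v$ keeps exactly the candidates on the same side of the cut as $\pi(v)$, which proves (b) for $t$.

After $\Split(M,d)$, two nodes in a common block have their best predecessors both in $B$ or both outside $B$. Together with (c) for $t-1$, this proves (c) for $t$.

Finally, suppose that $\Split(M,d)$ cuts a block $D$, and let $u\in D\cap M$ and $v\in D\setminus M$. Then $\pi(u)\in B$ and $\pi(v)\notin B$. By (c) for $t-1$, we have $\lambda(u)=\lambda(v)$ and $\pi(v)\in S$. Now \eqref{eq:pi} and \eqref{eq:cut} give $x(u)<x(v)$. Since $D\cap M$ is placed first, each new cut keeps the partition sorted, which proves (a).
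\end{proof}

\begin{corollary}\label{cor:correct}
Algorithm~\ref{alg} returns the classes of nodes with equal strings, in increasing co-lex order.
\end{corollary}

\begin{proof}
If the algorithm stops after $t$ iterations, then all cuts have been replayed, so the current partition is $\Part_t$. By (c), if $u$ and $v$ share a block, then they have the same label, and $\pi(u)$ and $\pi(v)$ again share a block. Hence $\lambda(\pi^k(u))=\lambda(\pi^k(v))$ for all $k\ge0$. By \eqref{eq:pi}, these are the letters of $x(u)$ and $x(v)$ read from the right, so $x(u)=x(v)$. Distinct blocks are strictly ordered by (a).
\end{proof}

Numbering the blocks gives $\ell$ and $h$. We also obtain the strings themselves, in implicit form. At the end, every node of $C(v)$ has the same string as $\pi(v)$, so repeatedly moving to any remaining candidate spells $x(v)$ from right to left.

\subsection{\texorpdfstring{$O(m\log(2n^2/m))$}{O(m log(2n\^2/m))}-time implementation}

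We store the nodes in an array in which each block is an interval, as in \cite{VL}. Each node knows its position and its block. $\Split(M,d)$ swaps the nodes of $M$ to side $d$ of their blocks and assigns the moved parts to new blocks where needed, in $O(1+|M|)$ time. Swaps never cross a block boundary, so an interval that was once a block holds the same set of nodes forever. A queue entry is therefore just an interval and a side.

Each pair $(u,v)$ with $u\in C(v)$ is an \emph{arc}, kept in doubly linked lists at both $u$ and $v$. We also store $|C(v)|$. Initially there are $2(m+1)$ arcs, so the total space is $O(m)$.

\begin{lemma}\label{lem:time}
Algorithm~\ref{alg} runs in $O(m\log(2n^2/m))$ time.
\end{lemma}

\begin{proof}
Initialization, including sorting the labels, takes $O(m+n\log n)$ time. An iteration scans the arcs leaving $B$, which yields all nonempty sets $C(v)\cap B$, and tests $C(v)\subseteq B$ by comparing sizes. Updating $C(v)$ takes time proportional to $|C(v)\cap B|$ plus the number of arcs deleted. A scanned arc is either deleted or enters a node of $M$, and each arc is deleted at most once. Apart from $O(m)$ time overall for deletions, an iteration thus costs
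\[
O\Big(|B|+\sum_{v\in M}|C(v)\cap B|\Big).
\]

A recorded set is at most half of the block that was cut. So the $j$-th recorded set containing a given node has size at most $2n/2^j$, and each node lies in at most $\log(2n)$ recorded sets. The terms $|B|$ therefore sum to $O(n\log n)$. By Lemma~\ref{lem:inv}, a node $v$ joins $M$ only when $\pi(v)\in B$. This happens at most $\log(2n)$ times, which already gives a total of $O(m\log n)$.

For the sharper bound, let $k_v=|\pred(v)|$, so that $1\le k_v\le n$. The $j$-th time $v$ joins $M$, we have $|C(v)\cap B|\le\min\{k_v,2n/2^j\}$. The total contribution of $v$ is at most
\[
\sum_{j\ge1}\min\{k_v,2n/2^j\}\le k_v\log\frac{2n}{k_v}+2k_v=f(k_v),
\qquad\text{where } f(k)=k\log\frac{8n}{k}.
\]
The function $f$ is increasing and concave on $[1,n]$. In particular $f(k_v)\ge\max\{k_v,\log(8n)\}$, so $\sum_v f(k_v)$ also bounds the $O(m+n\log n)$ terms, up to a constant factor. The $2n$ numbers $k_v$ sum to $2(m+1)$, and concavity gives
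\[
\sum_{v\in V}f(k_v)\le 2(m+1)\log\frac{8n^2}{m+1}=O\Big(m\log\frac{2n^2}{m}\Big).\qedhere
\]
\end{proof}

We can now combine Corollary~\ref{cor:correct} with Lemmas~\ref{lem:chains} and~\ref{lem:time}. Note that $m\log(2n^2/m)$ is at most $m\log(4n)$, because $m\ge n/2$, and at most $2n^2$, because $\log y\le y$.

\begin{theorem}\label{thm:main}
Let $\A$ be an input-consistent DFA with $n\ge2$ states and $m$ transitions. In $O(m\log(2n^2/m))$ time and $O(m)$ space, one can deterministically compute and sort its infimum and supremum strings and find a minimum-size chain partition of $<_\A$. The running time is $O(\min\{m\log n,\,n^2\})$. In particular, it is $O(mn)$, $O(n^2\log n)$ and $O(m\log n)$, whether or not $\A$ is acyclic.
\end{theorem}

\begin{thebibliography}{99}

\bibitem{Ala} J.~N. Alanko, D.~Cenzato, N.~Cotumaccio, S.-H. Kim, G.~Manzini, and N.~Prezza. Computing the LCP array of a labeled graph. In \emph{Proc. CPM}, 2024. arXiv:2404.14235.

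\bibitem{Bec} R.~Becker, M.~C\'aceres, D.~Cenzato, S.-H. Kim, B.~Kodric, F.~Olivares, and N.~Prezza. Sorting finite automata via partition refinement. In \emph{Proc. ESA}, LIPIcs 274, 15:1--15:15, 2023. arXiv:2305.05129.

\bibitem{CC} A.~Cardon and M.~Crochemore. Partitioning a graph in $O(|A|\log_2|V|)$. \emph{Theoretical Computer Science}, 19:85--98, 1982.

\bibitem{Con} A.~Conte, N.~Cotumaccio, T.~Gagie, G.~Manzini, N.~Prezza, and M.~Sciortino. Computing matching statistics on Wheeler DFAs. In \emph{Proc. DCC}, 2023.

\bibitem{Cot} N.~Cotumaccio. Prefix sorting DFAs: a recursive algorithm. In \emph{Proc. ISAAC}, LIPIcs 283, article 22, 2023. arXiv:2305.02526.

\bibitem{CDPP} N.~Cotumaccio, G.~D'Agostino, A.~Policriti, and N.~Prezza. Co-lexicographically ordering automata and regular languages -- Part I. \emph{Journal of the ACM}, 70(4), article 27, 2023.

\bibitem{CP} N.~Cotumaccio and N.~Prezza. On indexing and compressing finite automata. In \emph{Proc. SODA}, 2021. arXiv:2007.07718.

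\bibitem{FM} P.~Ferragina and G.~Manzini. Opportunistic data structures with applications. In \emph{Proc. FOCS}, 2000.

\bibitem{GMS} T.~Gagie, G.~Manzini, and J.~Sir\'en. Wheeler graphs: a framework for BWT-based data structures. \emph{Theoretical Computer Science}, 698:67--78, 2017.

\bibitem{Hop} J.~Hopcroft. An $n\log n$ algorithm for minimizing states in a finite automaton. In \emph{Theory of Machines and Computations}, pages 189--196. Academic Press, 1971.

\bibitem{KOP} S.-H. Kim, F.~Olivares, and N.~Prezza. Faster prefix-sorting algorithms for deterministic finite automata. In \emph{Proc. CPM}, LIPIcs 259, 2023. arXiv:2304.10962.

\bibitem{KT} J.~Kleinberg and \'E.~Tardos. \emph{Algorithm Design}. Addison-Wesley, 2006.

\bibitem{MM} U.~Manber and G.~Myers. Suffix arrays: a new method for on-line string searches. \emph{SIAM Journal on Computing}, 22(5):935--948, 1993.

\bibitem{PT} R.~Paige and R.~E. Tarjan. Three partition refinement algorithms. \emph{SIAM Journal on Computing}, 16(6):973--989, 1987.

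\bibitem{SMJ} R.~Smetsers, J.~Moerman, and D.~N. Jansen. Minimal separating sequences for all pairs of states. In \emph{Proc. LATA}, 2016.

\bibitem{VL} A.~Valmari and P.~Lehtinen. Efficient minimization of DFAs with partial transition functions. In \emph{Proc. STACS}, 2008. arXiv:0802.2826.

\end{thebibliography}

\end{document}
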